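\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{thm-restate}
\usepackage[hypertexnames=false, colorlinks, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tu}{tu}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{Untwisting numbers of connected sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that two knots with arbitrarily large untwisting numbers can have a connected sum with untwisting number one. We also show that every non-trivial knot is a summand of a connected sum for which the untwisting number fails to be additive.
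\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The \emph{unknotting number} $u(K)$, which goes back to Wendt \cite{We}, counts the crossing changes needed to turn a knot $K$ into the unknot. Scharlemann proved that a composite knot needs at least two \cite{Sch}. Brittenham and Hermiller showed that $u$ is not additive under connected sum \cite{BH1}, and later that additivity can fail when one summand is $4_1$ or $5_1$ \cite{BH2}. It is not understood how badly or how often additivity fails. For instance, Lackenby points out that we cannot exclude two knots of unknotting number $100$ whose sum has unknotting number $2$ \cite[Section 6.3]{La}. The same questions can be asked of any unknotting operation.

\begin{problem}[Compare {\cite[Problem 10]{La}} and \cite{BH1,BH2}] \label{prob:main}
Let $\nu(K)$ be the number of moves of a given kind needed to unknot $K$.
\begin{enumerate}
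\item Is $\nu(K\#J) \geq \max(\nu(K),\nu(J))$ for all $K$ and $J$?
\item Must $\nu(K\#J)$ be large when $\nu(K)$ and $\nu(J)$ are both large?
\item Is there a non-trivial knot $K$ such that $\nu(K\#J) = \nu(K)+\nu(J)$ for every $J$?
\end{enumerate}
\end{problem}

A crossing change is a full twist on two oppositely oriented strands. A \emph{null-homologous twist} is a full twist on any even number of strands, half of them pointing each way. The \textbf{untwisting number} $\tu(K)$ is the number of such twists needed to unknot $K$; see Definition \ref{def:tu}. It originates with Mathieu and Domergue \cite{MD} and has been studied by Ince \cite{In} and by Allen, Ince, Kim, Ruppik and Turner \cite{AIKRT}. To our knowledge, Problem \ref{prob:main} has been open for $\tu$. We show that all three answers are negative. The first two follow from our main theorem.

\begin{restatable}{theorem}{mainthm}
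\label{thm:main}
For every $N \geq 1$ there are knots $K$ and $J$ with
\[
\tu(K) = N, \qquad \tu(J) > N, \qquad \tu(K\#J) = 1.
\]
\end{restatable}

Our twists involve many strands, and we do not resolve Problem \ref{prob:main} for $u$ itself. For related work on other operations, see \cite{GJ} for band moves, \cite{BL} for Delta moves, and \cite{JKRS} for knotted $2$-spheres.

Our construction resembles an idea which Boyle and Chen used to disprove additivity for equivariant unknotting numbers \cite{BC}. They regard their type C crossing change as surgery on an unknot, and they show that these surgeries unknot a strongly invertible knot exactly when it has a suitable two-bridge position over a Heegaard torus. Thus a bridge position over a Heegaard surface can serve as a scheme for untwisting, however complicated the knot is otherwise. We work with one-bridge positions of any genus. The twisting curves are placed on the Heegaard surface, the given knot is kept on one side, and the second summand is built on the other side. We then control that summand by lifting the twisting curves to a cyclic branched cover.

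\subsection{Absorbing a summand} \label{subsec:absorb}
A \emph{$(g,1)$-knot} is a knot which meets each handlebody of a genus $g$ Heegaard splitting of $S^3$ in one boundary-parallel arc \cite{Do}. Every knot is a $(g,1)$-knot for some $g$, and torus knots and $2$-bridge knots are $(1,1)$-knots. Write $\sigma_\omega(K)$ for the Levine--Tristram signature, and put
\[
\varsigma(K) = \tfrac12 \max_\omega |\sigma_\omega(K)|,
\]
where $\omega \neq 1$ ranges over the roots of unity of prime power order. Theorem \ref{thm:main} is a special case of the following.

\begin{restatable}{theorem}{absorb}
\label{thm:absorb}
Let $K$ be a $(g,1)$-knot, where $g \geq 1$. Then there are infinitely many knots $J$ such that
\[
\tu(K\#J) = g \qquad \text{and} \qquad \tu(J) \geq g + \varsigma(K).
\]
\end{restatable}

Since this applies to every knot, it also answers the third part of Problem \ref{prob:main}.

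\begin{restatable}{corollary}{everyknot}
\label{cor:everyknot}
For every non-trivial knot $K$ there are infinitely many knots $J$ with
\[
\tu(K\#J) \leq \tu(J) < \tu(K) + \tu(J).
\]
If $\varsigma(K) \neq 0$, the first inequality can be made strict.
\end{restatable}

\begin{remark}
Counting any number of full twists along one circle as a single move gives the \emph{surgery description number} $\sd(K)$; see \cite{Na,AIKRT}. Our upper bounds are proved for $\tu$ and our lower bounds for $\sd$. Since $\sd \leq \tu$, Theorems \ref{thm:main} and \ref{thm:absorb} and Corollary \ref{cor:everyknot} hold for $\sd$ as well.
\end{remark}

\subsection{Lower bounds} \label{subsec:lower}
There is a limit to what a second summand can achieve. For a prime $p$, let $d_p(K)$ be the dimension of the first homology of the double branched cover of $K$ with $\mathbb{F}_p$ coefficients. Let $t(K)$ be the tunnel number of $K$.

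\begin{restatable}{theorem}{bounds}
\label{thm:bounds}
For every knot $K$ and every prime $p$,
\[
d_p(K) \leq \min_J \tu(K\#J) \leq t(K)+1.
\]
If $K$ is a connected sum of $g$ two-bridge knots whose determinants have a common prime factor, then the minimum equals $g$.
\end{restatable}

\subsection{Composite twisted unknots} \label{subsec:composite}
If no condition is placed on linking numbers, it has long been known that one twist can turn the unknot into a composite knot. Examples were found by Motegi and Shibuya \cite{MS}, Teragaito \cite{Te} and Goodman-Strauss \cite{GS}; see also \cite{HM,AN,AL}. These are the closest predecessors of Theorem \ref{thm:main}, and we claim no novelty for the existence of composite twisted unknots. We also use the standard fact that surgery along the surface framing compresses a surface, which is the source of the reducible surgeries on torus knots. What we add is that one summand can be prescribed, that the linking numbers can be made zero, and that the signature of the sum can be made extremal.

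When $g = 1$ the hypothesis of Theorem \ref{thm:absorb} is necessary for this kind of construction, in the following sense.

\begin{restatable}{theorem}{oneone}
\label{thm:oneone}
Suppose that $K\#J$ can be unknotted by one twist, of any linking number, along a circle meeting the sphere between the two summands transversely in two points. Then $K$ or $J$ is a $(1,1)$-knot. Conversely, every $(1,1)$-knot $K$ occurs in this way, with $J$ non-trivial and with linking number zero.
\end{restatable}

\subsection{Questions}
Our results leave the following questions open.

\begin{question}
Is $\min_J \tu(K\#J) \leq t(K)$ for every knot $K$? In particular, is every tunnel number one knot a summand of a knot with untwisting number one?
\end{question}

\begin{question}
Corollary \ref{cor:many} gives a sum of $2N$ non-trivial knots with untwisting number $N$. Can there be more than $2N$ summands? For $N=1$ this is a case of the question of whether a twisted unknot can have three prime summands; see \cite{AN}.
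\end{question}

\section{Twists and untwisting numbers} \label{sec:background}

All knots are oriented and lie in $S^3$. Let $c$ be an unknot disjoint from a knot $K$. For an integer $n$, surgery on $c$ with coefficient $1/n$ gives $S^3$ again and turns $K$ into a new knot. We call this operation a \emph{multi-twist} along $c$, and a \emph{twist} if $n = \pm1$. It is \emph{null-homologous} if $\lk(K,c)=0$. Each such operation is undone by one of the same kind along the core of the surgery solid torus.

\begin{definition} \label{def:tu}
The \textbf{untwisting number} $\tu(K)$ is the least number of null-homologous twists which turn $K$ into the unknot. The \textbf{surgery description number} $\sd(K)$ is defined in the same way using null-homologous multi-twists.
\end{definition}

Thus $\sd(K) \leq \tu(K) \leq u(K)$. We will use the usual formula for linking numbers after surgery. If $1/n$ surgery is performed on every component of an unlink $\eta_1 \cup \dots \cup \eta_r$, then the linking number of two disjoint curves $a$ and $b$ in its complement becomes
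\begin{equation} \label{eq:lk}
\lk(a,b) - n \sum_{k=1}^r \lk(a,\eta_k)\lk(\eta_k,b).
\end{equation}

The next lemma is well known; compare \cite{Na,In}. We include the short proof.

\begin{lemma} \label{lem:lower}
For every knot $K$ and every prime $p$, we have $\sd(K) \geq \varsigma(K)$ and $\sd(K) \geq d_p(K)$.
\end{lemma}

\begin{proof}
If $\lk(K,c) = 0$, then $K$ has a Seifert surface disjoint from $c$. Let $M$ be its Seifert matrix in some basis, and let $v$ be the column vector of linking numbers of the basis curves with $c$. By \eqref{eq:lk}, a multi-twist along $c$ replaces $M$ by $M - nvv^T$. So each of the matrices $(1-\omega)M + (1-\overline{\omega})M^T$ and $M + M^T$ changes by a matrix of rank at most one. The signature of the first is $\sigma_\omega$, and the nullity of the second modulo $p$ is $d_p$. Hence $\sigma_\omega$ changes by at most $2$ and $d_p$ by at most $1$. Both vanish for the unknot.
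\end{proof}

\section{Twisting along a Heegaard surface} \label{sec:models}

In this section we turn a one-bridge position of $K$ into an untwisting sequence for a connected sum $K\#J$. We say that an oriented, properly embedded arc $a$ in an oriented ball $B$ \emph{has type $K$} if gluing an unknotted ball-arc pair to $(B,a)$ gives $(S^3,K)$.

\begin{definition} \label{def:model}
Let $\varepsilon = \pm1$. A \textbf{model} for $K$ of genus $g$ and sign $\varepsilon$ consists of a genus $g$ Heegaard splitting $S^3 = V \cup_F W$, an unknot $U$ which meets $V$ in one arc $a$ and $W$ in one arc $b$, and a link $C = c_1 \cup \dots \cup c_g$ in $F - U$, subject to the following conditions.
\begin{enumerate}[label=\textup{(M\arabic*)}]
\item The link $C$ is an unlink, and $F$ induces the framing $\varepsilon$ on each component.
\item Attaching $2$-handles to $V$ along $C$ gives a ball in which $a$ has type $K$.
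\item There are disjoint properly embedded disks $D_1,\dots,D_g$ in $V - a$ whose algebraic intersection numbers on $F$ satisfy $\partial D_k \cdot c_j = \pm\delta_{jk}$.
\item We have $\lk(U,c_j) = 0$ for every $j$.
\end{enumerate}
The \textbf{twisted knot} of the model is the image of $U$ after $\varepsilon$ surgery on every component of $C$.
\end{definition}

The geometric intersection numbers in (M3) will usually be large.

\begin{lemma} \label{lem:sum}
The twisted knot of a genus $g$ model for $K$ has the form $K\#J$, and $\tu(K\#J) \leq g$. The core of each surgery solid torus meets the sphere between the two summands in two points.
\end{lemma}

\begin{proof}
By (M1) and (M4), performing the surgeries one at a time is a sequence of $g$ null-homologous twists starting from $U$. This gives the bound on $\tu$.

Let $N_j$ be a tubular neighborhood of $c_j$ which meets $F$ in an annulus. The surgery slope is the framing given by $F$, so the two curves $F \cap \partial N_j$ bound meridian disks of the new solid torus. These disks cut it into two $2$-handles. One of them is attached along $c_j$ to $V$, and the other to $W$. By (M2), the union of $V$ and its $2$-handles is a ball which meets the twisted knot in an arc of type $K$. The boundary of this ball is the required sphere, and it meets each core in the centers of the two meridian disks.
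\end{proof}

\begin{proposition} \label{prop:model}
Let $K$ be a $(g,1)$-knot, where $g \geq 1$. Then $K$ has a model of genus $g$ and of either sign.
\end{proposition}

\begin{proof}
Let $S^3 = V \cup_F W$ be a genus $g$ splitting for which $a = K \cap V$ and $K \cap W$ are boundary-parallel, through disks $P \subset V$ and $P' \subset W$ respectively. A regular neighborhood of $P$ in $V$ is a ball meeting $F$ in a disk, so an isotopy of $V$ shrinks it into an arbitrarily small neighborhood of any chosen point of $F$. Hence every system of disjoint properly embedded disks in $V$ can be isotoped off $P$, if the isotopy is allowed to cross $a$. The same holds for $P'$ in $W$.

\emph{Step 1: the curves.} By Waldhausen's theorem \cite{Wa}, there are complete systems of meridian disks $E_1,\dots,E_g$ of $V$ and $E_1',\dots,E_g'$ of $W$ such that $\partial E_i$ meets $\partial E_j'$ transversely in $\delta_{ij}$ points. Moving both systems by an isotopy of $S^3$ which preserves $F$, we may assume that the $E_j'$ miss $P'$. Put $c_j = \partial E_j'$. Cutting $W$ along the $E_j'$ leaves a ball in which $K \cap W$ is unknotted. The complementary ball is $V$ with $2$-handles attached along the $c_j$, so (M2) holds. Let $D_1,\dots,D_g$ be the result of isotoping $E_1,\dots,E_g$ off $P$. Then (M3) holds.

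\emph{Step 2: the framings.} Discard $K \cap W$. Let $h \colon V \to V$ be the product of one full twist along each $E_i$, and replace $a$, $P$, $D_k$ and $c_j$ by their images under $h$. Conditions (M2) and (M3) concern only $V$, so they still hold.

The regular neighborhoods of the sets $E_j \cup E_j'$ are disjoint balls, each meeting $F$ in a standard once-punctured torus. The new curve $c_j$ is a $(1,\pm1)$-curve on the $j$th of these tori, with the sign determined by the direction of the twist along $E_j$. Such a curve is unknotted and has surface framing $\pm 1$. Choosing the directions appropriately gives (M1).

\emph{Step 3: the unknot.} Fix a collar $F \times [0,1]$ of $F = F \times \{0\}$ in $W$, and extend the disks across it:
\[
P^+ = P \cup \big((P \cap F) \times [0,1]\big), \qquad D_k^+ = D_k \cup \big(\partial D_k \times [0,1]\big).
\]
These disks are pairwise disjoint. The curve $U_0 = \partial P^+$ is an unknot which meets $V$ in $a$. By (M3), the disk $D_k^+$ has algebraic intersection number $\pm\delta_{jk}$ with $c_j$.

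For each $k$, take $|\lk(U_0,c_k)|$ further parallel copies of $D_k^+$. Join every copy to $P^+$ by a band, choosing the bands to be disjoint and to lie in the closure of the complement of the collar in $W$. The union of $P^+$, the bands and the copies is an embedded disk. Its boundary $U$ is therefore an unknot, which meets $V$ in $a$ and $W$ in a single arc. Each copy of $D_k^+$ contributes $\pm\delta_{jk}$ to $\lk(U,c_j)$, and adding a half twist to its band reverses the sign. We choose these signs to cancel $\lk(U_0,c_k)$, which gives (M4).
\end{proof}

\section{Signatures from cyclic covers} \label{sec:signatures}

So far we know little about the second summand. We now alter a model inside $W$, where this summand lives, so that all $g$ twists are detected by the signature.

Let $\omega \neq 1$ be a root of unity of prime power order $q$. The $q$-fold cyclic cover of $S^3$ branched over an unknot $U$ is again $S^3$. Let $\rho$ be the generator of the deck group given by a meridian of $U$. An oriented curve $x$ with $\lk(x,U) = 0$ has $q$ lifts, and we choose one, $\widetilde{x}$. For two disjoint such curves, put
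\[
\lk_\omega(x,y) = \sum_{r=0}^{q-1} \omega^r \lk(\widetilde{x},\rho^r\widetilde{y}).
\]
For a framed curve $x$ we define $\lk_\omega(x,x)$ by the same formula, using the lifted framing in the term $r = 0$. Then $\lk_\omega(y,x) = \overline{\lk_\omega(x,y)}$. To a model we associate the Hermitian matrix
\[
A(\omega) = \big(\lk_\omega(c_i,c_j)\big)_{1 \leq i,j \leq g}.
\]

We use the following standard description of the signatures, which also fixes our sign convention.

\begin{theorem}[Viro \cite{Vi}; see also \cite{Gi}] \label{thm:viro}
Let $X$ be a compact, oriented, simply connected smooth $4$-manifold with boundary $S^3$. Let $\Delta \subset X$ be a properly embedded smooth disk with boundary $L$, representing zero in $H_2(X,\partial X)$. Let $\widetilde{X}$ be the $q$-fold cyclic cover of $X$ branched over $\Delta$. Then
\[
\sigma_\omega(L) = \sign_\omega(\widetilde{X}) - \sign(X),
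\]
where $\sign_\omega(\widetilde{X})$ is the signature of the Hermitian intersection form on the $\omega$-eigenspace of the deck transformation acting on $H_2(\widetilde{X};\mathbb{C})$.
\end{theorem}

\begin{lemma} \label{lem:signature}
Let $L$ be the twisted knot of a model of genus $g$ and sign $\varepsilon$. Then
\[
\sigma_\omega(L) = \sign A(\omega) - \varepsilon g \qquad \text{and} \qquad \det(L) = |\det A(-1)|.
\]
\end{lemma}

\begin{proof}
Let $X$ be obtained from $B^4$ by attaching $\varepsilon$-framed $2$-handles along $C$. By (M1), its boundary is $S^3$ and its signature is $\varepsilon g$. The standard disk bounded by $U$ in $B^4$ becomes a disk $\Delta \subset X$ with boundary $L$, and $\Delta$ is null-homologous by (M4).

The branched cover $\widetilde{X}$ is $B^4$ with $2$-handles attached along the $qg$ framed curves $\rho^r \widetilde{c}_j$. Its intersection form is their linking matrix. On the $\omega$-eigenspace this form is represented by $qA(\omega)$ or its transpose, so Theorem \ref{thm:viro} gives the first formula.

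For $q = 2$ the linking matrix has the block form $\left[\begin{smallmatrix} G & H \\ H & G \end{smallmatrix}\right]$, where $G + H = \varepsilon I$ and $G - H = A(-1)$. It presents the first homology of the double branched cover of $L$, and its determinant is $\det(G+H)\det(G-H)$. This gives the second formula.
\end{proof}

The next lemma supplies curves in $W$ which are trivial if we forget $U$, and also trivial if we forget $V$, but which link $C$ non-degenerately in the cover.

\begin{lemma} \label{lem:eta}
Given a model of genus $g$, there is a link $\eta = \eta_1 \cup \dots \cup \eta_g$ in the interior of $W$, disjoint from $U$, with the following properties.
\begin{enumerate}
\item The components of $\eta$ bound disjoint disks in the interior of $W$.
\item The components of $\eta$ bound disjoint disks in $S^3 - U$.
\item For every $\omega \neq 1$ of prime power order, the matrix $Y(\omega) = \big(\lk_\omega(c_j,\eta_k)\big)_{j,k}$ is non-singular.
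\end{enumerate}
\end{lemma}

\begin{proof}
Extend the disks $D_k$ of (M3) across a collar of $F$ in $W$. We take the collar so thin that the extended disks miss $U$ and the arc $b$ is not contained in it. Let $D_k'$ and $D_k''$ be two nearby parallel copies of the $k$th extended disk. Their boundaries cobound a thin annulus $R_k$ in the inner boundary of the collar. Let $\beta_k^0 \subset R_k$ be a band joining the two components of $\partial R_k$, and let $\eta_k^0$ be the boundary of the disk $D_k' \cup \beta_k^0 \cup D_k''$. The curve $\eta_k^0$ also bounds the closure of $R_k - \beta_k^0$, which is a disk in the interior of $W$.

Choose disjoint arcs in $W$, outside the collar, which run from the middles of the bands $\beta_k^0$ to $b$ and otherwise miss $b$. Push the middle of each band along its arc and once across $b$. Call the new band $\beta_k$, and put
\[
\Delta_k = D_k' \cup \beta_k \cup D_k'', \qquad \eta_k = \partial \Delta_k.
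\]
If we ignore $b$, this push is an isotopy of the link $\bigcup_k \eta_k^0$ in the interior of $W$. This proves (1). The disks $\Delta_k$ are disjoint from each other and from $U$, which proves (2).

For (3), orient $\Delta_k$ and lift it to the branched cover so that its boundary is $\widetilde{\eta}_k$. Let $\widetilde{D}_k'$ be the resulting lift of $D_k'$. The parallel disks $D_k'$ and $D_k''$ receive opposite orientations from $\Delta_k$. The cores of $\beta_k$ and $\beta_k^0$ together form a loop which links $U$ once, so the lift of $D_k''$ is parallel to $\rho^{\pm1}\widetilde{D}_k'$. The band $\beta_k$ misses $C$. Computing linking numbers as intersection numbers with the lifts of $\Delta_k$, we obtain
\[
\lk_\omega(c_j,\eta_k) = (1 - \omega^{\pm1}) Z_{jk}, \qquad \text{where} \quad Z_{jk} = \sum_{r=0}^{q-1} \omega^r \big(\widetilde{c}_j \cdot \rho^r \widetilde{D}_k'\big),
\]
and the sign in the exponent depends only on $k$.

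Let $q$ be a power of the prime $p$. There is a ring homomorphism $\mathbb{Z}[\omega] \to \mathbb{F}_p$ sending $\omega$ to $1$. It sends $Z_{jk}$ to $c_j \cdot D_k'$, which is $\pm\delta_{jk}$ by (M3). Hence it sends $\det(Z_{jk})$ to $\pm 1$. In particular $\det(Z_{jk}) \neq 0$, and so $Y(\omega)$ is non-singular.
\end{proof}

\begin{proposition} \label{prop:extremal}
Let $K$ be a $(g,1)$-knot with $g \geq 1$, let $\varepsilon = \pm 1$, and let $\omega \neq 1$ have prime power order. Then $K$ has infinitely many models of genus $g$ whose twisted knots $L$ are pairwise distinct and satisfy $\sigma_\omega(L) = -2\varepsilon g$.
\end{proposition}

\begin{proof}
Take a model of sign $\varepsilon$ from Proposition \ref{prop:model}, with matrix $A(\omega)$, and a link $\eta$ from Lemma \ref{lem:eta}. Perform $1/n$ surgery on every component of $\eta$.

By Lemma \ref{lem:eta}(1), the resulting manifold is identified with $S^3 = V \cup_F W$ by a homeomorphism which is the identity on $V$. Under this identification only the arc $b$ changes, so (M1), (M2) and (M3) continue to hold. By Lemma \ref{lem:eta}(2), the knot $U$ is still an unknot. Moreover $\lk(U,\eta_k) = 0$, so (M4) continues to hold by \eqref{eq:lk}. We therefore have a new model for $K$. Call its twisted knot $L_n$ and its matrix $A_n(\omega)$.

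The disks of Lemma \ref{lem:eta}(2) lift to the branched cover. Hence the preimage of $\eta$ is an unlink, and the new branched cover is obtained from the old one by $1/n$ surgery on each of its components. By \eqref{eq:lk}, the number $\lk(\widetilde{c}_i,\rho^r\widetilde{c}_j)$ changes by
\[
-n \sum_{k=1}^g \sum_{s=0}^{q-1} \lk(\widetilde{c}_i,\rho^s\widetilde{\eta}_k) \lk(\widetilde{\eta}_k,\rho^{r-s}\widetilde{c}_j).
\]
Multiplying by $\omega^r = \omega^s\omega^{r-s}$ and summing over $r$ gives
\begin{equation} \label{eq:An}
A_n(\omega) = A(\omega) - n\, Y(\omega)Y(\omega)^*.
\end{equation}
The matrix $Y(\omega)Y(\omega)^*$ is positive definite by Lemma \ref{lem:eta}(3). So $\sign A_n(\omega) = -\varepsilon g$ when $\varepsilon n$ is sufficiently large, and then $\sigma_\omega(L_n) = -2\varepsilon g$ by Lemma \ref{lem:signature}.

Equation \eqref{eq:An} also holds with $-1$ in place of $\omega$. It shows that $\det A_n(-1)$ is a polynomial of degree $g$ in $n$. By Lemma \ref{lem:signature}, the determinants of the $L_n$ tend to infinity with $|n|$, so infinitely many of these knots are distinct.
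\end{proof}

\begin{example}
Let $K$ be the unknot, and take the genus one model in which $U$ is split from $c_1$ and $\partial D_1$ meets $c_1$ once. Then $A(-1) = \varepsilon$ and $Y(-1) = \pm2$. Equation \eqref{eq:An} gives $\det(L_n) = |4n - \varepsilon|$. The signature $\sigma_{-1}(L_n)$ is $-2\varepsilon$ if $\varepsilon n > 0$, and is $0$ otherwise. These are the determinants and signatures of the twist knots.
\end{example}

We can now prove the theorem of Section \ref{subsec:absorb}.

\absorb*

\begin{proof}
Choose $\omega$ of prime power order with $|\sigma_\omega(K)| = 2\varsigma(K)$, and choose $\varepsilon$ so that $\varepsilon\sigma_\omega(K) \geq 0$. By Proposition \ref{prop:extremal} and Lemma \ref{lem:sum}, there are infinitely many knots $J$ with
\[
\tu(K\#J) \leq g \qquad \text{and} \qquad \sigma_\omega(K\#J) = -2\varepsilon g.
\]
Lemma \ref{lem:lower} then gives $\sd(K\#J) = \tu(K\#J) = g$. Since signatures add under connected sum,
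\[
|\sigma_\omega(J)| = |2\varepsilon g + \sigma_\omega(K)| = 2g + 2\varsigma(K).
\]
Applying Lemma \ref{lem:lower} to $J$ gives $\tu(J) \geq \sd(J) \geq g + \varsigma(K)$.
\end{proof}

\section{A single twist} \label{sec:single}

This section proves the characterization stated in Section \ref{subsec:composite}. We will use the following fact: an unknotted arc in a ball is parallel to every embedded arc in the boundary sphere with the same endpoints. In particular, the parallelism can be chosen to avoid any finite collection of disjoint disks in the sphere which miss the endpoints.

\oneone*

\begin{proof}
For the converse, apply Proposition \ref{prop:extremal} and Lemma \ref{lem:sum} with $g = 1$. The twisting circle is the core of the surgery solid torus. Infinitely many knots $J$ arise, so we may take $J$ to be non-trivial.

For the first statement, let $S$ be the sphere between the summands and let $c$ be the twisting circle. Let $N$ be a tubular neighborhood of $c$ which meets $S$ in two meridian disks. The exterior of $c$ is a solid torus, and $S$ meets it in an annulus $Q$ bounded by two longitudes of that solid torus. Hence $Q$ cuts it into two solid tori $V$ and $W$. We label them so that $V$ contains the arc $a$ of type $K$ and $W$ contains the arc of type $J$.

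Perform the twist, so that $K\#J$ becomes an unknot $U$. The surgery is integral, so the curves $\partial Q$ are longitudes of the new solid torus. They cobound an annulus $Q'$ in it, which is parallel to each of the annuli $V \cap \partial N$ and $W \cap \partial N$. Thus the torus $F = Q \cup Q'$ splits $S^3$ into two pieces which we may identify with $V$ and $W$, together with their arcs.

The twice-punctured torus $F - U$ has non-abelian fundamental group, whereas $\pi_1(S^3 - U) \cong \mathbb{Z}$. By the loop theorem, $F - U$ has a compressing disk $D$ disjoint from $U$. Exchanging the roles of $K$ and $J$ if necessary, we may assume that $D \subset V$. The curve $\partial D$ does not bound a disk in $F$ containing exactly one point of $U$, since no sphere meets $U$ transversely once. This leaves two cases.
\begin{enumerate}
\item The curve $\partial D$ is essential in $F$. Then $D$ is a meridian disk, and cutting $V$ along $D$ gives a ball containing $a$.
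\item The curve $\partial D$ bounds a disk in $F$ containing both points of $U \cap F$. Then $D$ cuts off from $V$ a ball containing $a$.
\end{enumerate}
In both cases the ball meets the unknot $U$ in the single arc $a$, so $a$ is unknotted in it. We choose the parallelism to avoid the copies of $D$, and conclude that $a$ is boundary-parallel in $V$.

Finally, let $B$ be the ball bounded by $S$ which contains $V$. The pair $(S^3,K)$ is obtained by gluing an unknotted ball-arc pair $(B_0,a_0)$ to $(B,a)$. In this sphere the complement of $V$ is the solid torus formed from $B_0$ and the $1$-handle $N \cap B$. The arc $a_0$ is boundary-parallel in this solid torus, since its parallelism in $B_0$ can avoid the feet of the handle. Hence $K$ is a $(1,1)$-knot.
\end{proof}

\section{The failure of additivity} \label{sec:final}

It remains to deduce the other statements in the introduction. We start with the main theorem.

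\mainthm*

\begin{proof}
Let $K$ be the torus knot $T(2,2N+1)$. It has $|\sigma_{-1}(K)| = 2N$, and $N$ crossing changes unknot it. By Lemma \ref{lem:lower}, we have $\varsigma(K) = \sd(K) = \tu(K) = N$. Since $K$ lies on a Heegaard torus, it is a $(1,1)$-knot. Theorem \ref{thm:absorb} with $g = 1$ gives a knot $J$ with $\tu(K\#J) = 1$ and $\tu(J) \geq N+1$.
\end{proof}

\everyknot*

\begin{proof}
Choose $g \geq 1$ such that $K$ is a $(g,1)$-knot. The knots $J$ of Theorem \ref{thm:absorb} satisfy $\tu(K\#J) \leq \tu(J) - \varsigma(K)$. Moreover $\tu(K) \geq 1$, because $K$ is non-trivial.
\end{proof}

\bounds*

\begin{proof}
The invariant $d_p$ is additive under connected sum, so Lemma \ref{lem:lower} gives
\[
\tu(K\#J) \geq d_p(K) + d_p(J) \geq d_p(K).
\]
For the upper bound, a regular neighborhood of $K$ and a minimal tunnel system is one side of a Heegaard splitting of genus $t(K)+1$, and $K$ is isotopic onto the splitting surface. Divide $K$ into two arcs and push one to each side. This shows that $K$ is a $(t(K)+1,1)$-knot, so Theorem \ref{thm:absorb} applies.

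Now let $K$ be a sum of $g$ two-bridge knots with determinants divisible by a prime $p$. Then $d_p(K) = g$. Each summand is a $(1,1)$-knot, and forming the connected sums at points of the Heegaard tori makes $K$ a $(g,1)$-knot. By Theorem \ref{thm:absorb}, the lower bound is attained.
\end{proof}

Lastly, the untwisting number need not be as large as the number of summands.

\begin{corollary} \label{cor:many}
For every $N \geq 1$ there is a connected sum of $2N$ non-trivial knots with untwisting number $N$.
\end{corollary}

\begin{proof}
Let $K$ be a trefoil. Proposition \ref{prop:extremal} and Lemma \ref{lem:sum} give a non-trivial knot $J$ with $\tu(K\#J) \leq 1$ and $|\sigma_{-1}(K\#J)| = 2$. The sum of $N$ copies of $K\#J$ can be unknotted with $N$ null-homologous twists, one for each copy. Its signature is $\pm 2N$, so by Lemma \ref{lem:lower} fewer twists do not suffice.
\end{proof}

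\end{document}
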